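# Oscillation to collision and to infinity for every mass ratio in the circular restricted three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every mass ratio there is an open interval of Jacobi energies on which all types of past and future motion can be combined: hyperbolic, parabolic, bounded, oscillatory to infinity, oscillatory to collision, oscillatory to both, and ejection or collision. Results of this kind were known only for very small mass ratios and for the Earth–Moon value 1/82, and only at specially chosen energies. The proof is non-perturbative and is not computer assisted.

## 1. The result

Let $0<\mu\le1/2$ and $m=1-\mu$. In the rotating plane $\mathbb C$, the primary of mass $m$ sits at $\mu$ and the primary of mass $\mu$ sits at $-m$. With $r_1=|q-\mu|$ and $r_2=|q+m|$, the equations are
$$\dot q=p-iq,\qquad \dot p=-ip+\nabla U,\qquad U=m/r_1+\mu/r_2 .$$
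The Jacobi energy $h=|p|^2/2-U-\operatorname{Im}(\bar qp)$ is conserved.

Put $r_0=\min(r_1,r_2)$. Following [1], we distinguish these types of future motion. Past types are defined in the same way.

| Type | Definition |
|---|---|
| H | $r_0\to\infty$ with positive limiting inertial speed |
| P | $r_0\to\infty$ with zero limiting inertial speed |
| A | $0<\liminf r_0\le\limsup r_0<\infty$ |
| OI | $0<\liminf r_0<\limsup r_0=\infty$ |
| OC | $0=\liminf r_0<\limsup r_0<\infty$ |
| OB | $\liminf r_0=0$ and $\limsup r_0=\infty$ |
| C | collision in finite time |

**Previous results.**

- Llibre and Simó [6] constructed oscillatory motions for small $\mu$. Guardia, Martín and Seara [5] combined Chazy's four final motions for all $\mu$. Both works use a large Jacobi constant, and their orbits stay far from collision.
- Chenciner and Llibre [7] found invariant tori that meet collision and stay near one primary.
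- Guardia, Lamas and Seara combined Chazy's motions with arbitrarily close approaches to the heavy primary [3] and to the light primary [4]. They also obtained OB orbits, large periodic orbits passing near collision, and large ejection–collision orbits. They need $\mu$ sufficiently small, and they obtain accumulation at collision on a specially chosen energy level.
- Pasiut [1], building on Capiński and Pasiut [2], gave a computer-assisted proof of (i)–(iii) below for $\mu=1/82$ at one energy.
- For arbitrary masses, Chen and Yu [8] constructed parabolic, hyperbolic, bi-parabolic and bi-hyperbolic orbits variationally.

**Theorem.** *There is an open set $\mathcal O$ of parameters $(\mu,h)$ which, for every $\mu\in(0,1/2]$, contains $\{\mu\}\times I_\mu$ for some nonempty open interval $I_\mu\subset(-\mu-\mu^2/2,\,1/8)$. For every $(\mu,h)\in\mathcal O$, the energy level $h$ contains:*

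*(i) an orbit with any prescribed past type and any prescribed future type among H, P, A, OI, OC, OB, C;*

*(ii) for every $\epsilon>0$, a collision-free periodic orbit with $\min r_0<\epsilon$ and $\max r_0>1/\epsilon$;*

*(iii) for every $\epsilon>0$, an ejection–collision orbit with $\max r_0>1/\epsilon$.*

Thus the main theorem of [1] holds for **every mass ratio**, and on an **open set of energies**. The second point is new even for $\mu=1/82$ and for small $\mu$. As in [1] and [3], all collisions and arbitrarily close approaches involve the primary of mass $1-\mu$.

**Method.** Sections 3 and 4 find a symmetric parabolic ejection orbit by shooting, and prove two non-degeneracy properties by differential inequalities. This orbit plays the role of the "triple intersection" of [3]. Section 5 produces a transverse homoclinic orbit to infinity.

Section 6 shows that two Cantor sets of collision directions intersect persistently, by a renormalisation argument in the spirit of Moreira and Yoccoz [11]. Section 7 codes orbits by the lengths of their excursions, following Moser [10]. Every decimal constant comes from evaluating an elementary expression.

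## 2. Collision and infinity

Write $q=re^{-i\theta}$, so that angles are measured clockwise. Put
$$T=|p|^2/2,\quad E=T-U,\quad G=\operatorname{Im}(\bar qp),\quad V=U-1/r,\quad K=E+V .$$
Then $h=E-G$, and
$$\dot G=\dot E=\tau:=-V_\theta=m\mu\, r\sin\theta\,(r_1^{-3}-r_2^{-3}),$$
$$\dot\theta=\Omega:=1-G/r^2,\qquad \ddot r=G^2/r^3+U_r,\qquad \dot K=V_r\dot r+\tau G/r^2 .$$

The *mirror image* $\bar q(-t)$ of a solution is a solution. A *variation* is a solution of the linearised equations tangent to the energy level, taken modulo the flow direction. The notation $x\asymp y$ means that $x/y$ lies between two positive constants.

### The collision section

We use the Levi-Civita regularisation $q-\mu=\zeta^2$, $dt=4|\zeta|^2dt'$. The regularised flow is analytic, also in $(\mu,h)$, and $|d\zeta/dt'|^2=8m$ at $\zeta=0$.

Let $\Sigma$ be the local section with coordinates $z=(v,\varphi)$ given by
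$$\zeta=iv,\qquad \arg(d\zeta/dt')=\varphi/2 .$$
Write $z_*=(0,0)$. An orbit through $z$ collides near $\Sigma$ exactly when $v=0$, and it is then ejected in the direction $e^{i\varphi}$. The mirror symmetry acts by $(v,\varphi)\mapsto(v,-\varphi)$. For $v>0$, the orbit of $(v,0)$ starts at $q=\mu-v^2$ and moves vertically upwards.

### Excursions to large distance

For a large fixed $R$, a point with $r=R$, $\dot r>0$ and $|K|<R^{-3/2}$ is called *outgoing*. Its mirror image is called *incoming*. The next lemma is a holomorphic version of the analysis of McGehee [9] and Moser [10], written in Shilnikov's cross form.

**Lemma 1.** *For $R$ large, the outgoing points have coordinates $(\alpha,e)$, with $\alpha=\theta$, analytic also in $(\mu,h)$, with the following properties. Incoming points are given the coordinates of their mirror images.*

*(a) If $e<0$ or $e=0$, then $r$ increases to infinity and the motion is hyperbolic or parabolic, respectively. If $e>0$, then $r$ does not increase monotonically to infinity.*

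*(b) Along an orbit with $e=0$, a variation with $\delta e=0$, normalised by $\delta\theta=0$, satisfies $\delta G\to0$.*

*(c) For large $n$ there is a function $F_n(\alpha,\beta)$, real for real arguments, and holomorphic in the parameters and in $|\operatorname{Re}\alpha|,|\operatorname{Re}\beta|<20$, $|\operatorname{Im}\alpha|,|\operatorname{Im}\beta|<1/2$. The orbit of the outgoing point $(\alpha,F_n(\alpha,\beta))$ stays in $r\ge R$, with $\max r\asymp n^{2/3}$, until it reaches the incoming point $(\beta,F_n(\beta,\alpha))$. All first derivatives of $F_n$ are $O(n^{-2/3})$, and*
$$|n^{2/3}F_n-\tfrac12|<\tfrac1{10},\qquad |\partial_\beta F_n|\asymp n^{-5/3},\qquad F_{n+1}(\alpha,\beta)=F_n(\alpha,\beta-2\pi).\tag{1}$$

We call the orbit segment in (c) an *excursion with letter $n$*.

*Proof.* For large $r$ and bounded $u=\dot r$, the energy equation has a bounded holomorphic solution $G(r,u,\theta)$. With $\theta$ as time, $(r,u)$ follows the Hamiltonian $G$. Put $\xi=\frac{\sqrt2}3r^{3/2}$ and $\kappa=u^2/2-1/r$. Then $d\kappa/dr=O(r^{-3})$, and for $|\kappa r|\le1/2$,
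$$\xi'=\sqrt{1+\kappa r}\,(1+O(r^{-2})),\qquad \kappa'=O(r^{-7/2}).$$

Start at $r=R$ and $\theta=\alpha$, with $\alpha$ complex. Write $\theta=\alpha+\sigma-\sigma_0$, where $\sigma\ge\sigma_0=\xi(R)$ is real. Consider the region $|\xi-\sigma|\le\sigma/4$, $|\kappa|\le c\sigma^{-2/3}$, with $c$ small and $R$ large. There, by Cauchy's estimates,
$$|\xi'-1|\le\tfrac18,\qquad |\partial_\xi\xi'|\le\tfrac1{4\sigma},\qquad \partial_\kappa\xi'=O(\sigma^{2/3}),$$
$$\kappa'=O(\sigma^{-7/3}),\qquad \partial_\xi\kappa'=O(\sigma^{-10/3}),\qquad \partial_\kappa\kappa'=O(\sigma^{-5/3}).$$

Hence the equations $\xi=\sigma_0+\int_{\sigma_0}^\sigma\xi'$ and $\kappa=-\int_\sigma^\infty\kappa'$ define a contraction in the norm $\sup|\xi|/\sigma+M\sup\sigma^{2/3}|\kappa|$, if first $M$ and then $R$ are large. Its fixed point is a parabolic solution with $\kappa_*=O(\sigma^{-4/3})$, holomorphic in $\alpha$ and the parameters. Define
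$$e=\kappa_*(\sigma_0)-\kappa(\sigma_0).$$
On these parabolic solutions $G\to-h$ uniformly for complex $\alpha$, so Cauchy's estimate gives (b).

For two solutions in the region with the same $\alpha$, Gronwall's inequality gives $|\Delta\xi|\le C\sigma^{5/3}\max|\Delta\kappa|$. Therefore $|\Delta\kappa'|\le C\sigma^{-5/3}\max|\Delta\kappa|$, and
$$\kappa=\kappa_*-e\,(1+O(1/R))\qquad\text{as long as }\sigma^{2/3}|e|\le c/2 .\tag{2}$$
For real $e\ne0$, the further change of $\kappa$ while $r$ increases is $O(e^2)$. This proves (a).

For (c), put $e=n^{-2/3}\varepsilon$, with $\varepsilon$ in a small complex disc around $1/2$. Let $x(\cdot\,;\varepsilon)$ solve $x''=-x^{-2}$, with ejection at time $0$ and energy $-\varepsilon$. Let $S(\alpha,e)$ be the value of $(r,u)$ at $\theta=\pi n$. Uniformly for $\alpha$ in a slightly larger domain than the one stated, it satisfies
$$(n^{-2/3}r,\ n^{1/3}u)=(x,x')(\pi;\varepsilon)+O(1/R)+o(1).\tag{3}$$
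Indeed, up to $\sigma=c'n$ with $c'$ small, (2) and Gronwall's inequality compare $\xi$ with the solution of $\xi'=\sqrt{1-er}$, with error $O(n/R)+o(n)$. After that, the rescaled equation is a regular $o(1)$ perturbation of $x''=-x^{-2}$ on a bounded time interval.

An excursion is a solution of
$$S(\alpha,e)=JS(\beta,e'),\qquad J(r,u)=(r,-u).$$
The Kepler solution has apocentre $1/\varepsilon$ at time $\pi(2\varepsilon)^{-3/2}$. So $\partial_\varepsilon x$ and $\partial_\varepsilon x'$ are both nonzero at $(\pi;1/2)$, and the limiting system has the non-degenerate solution $\varepsilon=\varepsilon'=1/2$. By (3) there is a unique nearby solution, and it is holomorphic. Uniqueness gives the symmetric form of the solution and the last identity in (1). Cauchy's estimates bound the derivatives.

Finally, differentiate the system in $\beta$ and take the determinant with $J\,\partial_eS(\beta,e')$:
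$$\partial_\beta F_n\cdot\det\big(\partial_eS(\alpha,e),\,J\partial_eS(\beta,e')\big)=-\det(\partial_\beta S,\partial_eS)(\beta,e').$$
By (3), the determinant on the left has modulus $\asymp n^{5/3}$. The one on the right is preserved by the Hamiltonian flow, and at $r=R$ its modulus is $1/|\Omega|\asymp1$. ∎

## 3. A parabolic ejection orbit

### The region $r\ge2$

**Lemma 2.** *For $r\ge2$ the following hold.*

*(a) $|V|\le0.35r^{-3}$, $|V_r|\le1.25r^{-4}$, $|\tau|\le0.775r^{-3}$ and $|\tau_r|\le3.325r^{-4}$.*

*(b) $|V|\le2m\mu r^{-3}$ and $|V_r|\le8m\mu r^{-4}$.*

*(c) $V+m\mu r^{-3}$ is convex in $r$, hence nonincreasing and nonnegative.*

*(d) If $r=2$ and $\operatorname{Re}q\ge0$, then $V\le m\mu(1+\mu/3)/8$ and $|\nabla V|\le m\mu(3+1.5\mu)/16$.*

*Proof.* The Legendre expansion is $V=\sum_{n\ge2}c_nP_n(\cos\theta)r^{-n-1}$, with $c_n=m\mu^n+\mu(-m)^n$. Always $|c_n|\le m\mu\le1/4$. Moreover $|c_3|=m\mu(m-\mu)<0.1$, and $|c_n|\le m\mu(1-3m\mu)<0.1$ for $n\ge4$. Use $|P_n|\le1$, $|\partial_\theta P_2|\le3/2$ and Bernstein's inequality $|\partial_\theta P_n|\le n$. Summing the series gives (a) and (b).

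For (c), denote the masses by $m_i$ and their positions by $a_i$. Then
$$U_{rr}=\sum m_i\big(2r_i^{-3}-3a_i^2\sin^2\theta\;r_i^{-5}\big).$$
Since $\sum m_ir_i^2=r^2+m\mu$, Jensen's inequality gives $2\sum m_ir_i^{-3}\ge2r^{-3}-3m\mu r^{-5}$.

Write $r_i^2/r^2=1+t^2-2tx$, with $0\le t\le1/2$ and $x=\pm\cos\theta$. If $x\le1/2$, this is at least $3/4$. If $x\ge1/2$, it is at least $5/4-x$, and $1-x^2\le2(1-x)\le3(5/4-x)^{5/2}$, the worst case being $x=5/6$. In both cases $\sin^2\theta\,r_i^{-5}\le3r^{-5}$. As $\sum m_ia_i^2=m\mu$, we get $V_{rr}\ge-12m\mu r^{-5}$.

For (d), $V$ is the mass-weighted sum of the remainders of $a\mapsto1/|q-a|$ after the linear term. The $n$-th derivative of $1/|q|$ has norm $n!/|q|^{n+1}$. For the light primary, $|q-a|\ge r$ on $[-m,0]$, so the remainder and its gradient are at most $m^2r^{-3}$ and $3m^2r^{-4}$. For the heavy primary, summing the series with $\mu/r\le1/4$ gives $\frac43\mu^2r^{-3}$ and $\frac{40}9\mu^2r^{-4}$. ∎

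Put $h_0=-\mu-\mu^2/2$, and let $h\in[h_0,1/8]$. Define the *layer*
$$\mathcal L=\{r\ge2,\ \dot r\ge0,\ |K|\le0.55r^{-3}\}.$$
Since $\dot r^2=2/r+2K-G^2/r^2$, Lemma 2(a) gives, in $\mathcal L$,
$$|E|\le0.1125,\quad |G|\le0.74,\quad \Omega\ge0.815,\quad \dot r\ge1.2r^{-1/2},\quad |p|^2\le1.14,\tag{4}$$
$$|dK/dr-V_r|\le0.46\,|G|\,r^{-4}.\tag{5}$$

In particular $|dK/dr|<1.6r^{-4}<3\cdot0.55r^{-4}$. So an orbit moving outwards in $r\ge2$ can leave $\mathcal L$ but cannot enter it. An orbit crossing $r=2$ outwards therefore does exactly one of three things:

- it *rises*: $K>0.55r^{-3}$ at some time before $\dot r$ vanishes;
- it *falls*: $K<-0.55r^{-3}$ at some time before $\dot r$ vanishes;
- it *stays* in $\mathcal L$ forever, and is then parabolic.

Rising and falling are open conditions. If $\dot r$ remains positive and the orbit is parabolic, then $|dK/dr|\le(1.25+o(1))r^{-4}$ and $K\to0$. Such an orbit is eventually in $\mathcal L$, so it stays.

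### From collision to $r=2$

Write $q-\mu=\rho e^{-is}$ and $p=(\Pi+iQ)e^{-is}$. Put
$$c=\cos s,\quad Y=\sin s,\quad X=\rho+c,\quad D=1-r_2^{-3},\quad \ell=(Q-\mu c)/\rho .$$
Then $r_2^2=X^2+Y^2$ and $U_\rho=-m/\rho^2-\mu X/r_2^3$. The equations become
$$\dot\rho=P:=\Pi+\mu Y,\quad \dot s=\omega:=1-\ell,\quad \dot\Pi=\ell Q+U_\rho,\quad \dot Q=-\ell\Pi-\mu Y/r_2^3 .\tag{6}$$
They imply
$$(\rho^2\ell)^{\cdot}=\mu\rho DY,\qquad \rho\dot\ell=\mu DY-2\ell P,\qquad G=(\rho+\mu c)Q-\mu Y\Pi .\tag{7}$$
The quantity $\lambda=P^2/2-m/\rho$ satisfies
$$\dot\lambda=P\big(\rho\ell^2+\mu(c-X/r_2^3)\big),\qquad \rho Q=\lambda-(h-h_0)+\mu(1-1/r_2)+\rho^2\ell^2/2 .\tag{8}$$
The second identity is the energy equation.

Let $\Gamma_h$ be the forward orbit of $z_*$. As $t\downarrow0$ we have $s\sim t$, $\ell\to0$, $Q\to\mu$, $G\to\mu^2$ and $\lambda\to h-h_0$.

**Lemma 3.** *For $h\ge h_0$, the orbit $\Gamma_h$ reaches $r=2$ at a first time $t_2$. On $(0,t_2]$,*
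$$0<s<\pi/2,\quad P\ge1,\quad 0\le\ell\le\tfrac14,\quad 0<Q\le\mu\le\Pi,\quad X^2\ge2Y^2,$$
*and $r,\theta,G$ have positive derivatives. At $t_2$,*
$$Q\ge\mu/2,\qquad |U_\rho|\ge0.16,\qquad G\le\mu^2+0.57\mu .$$

*Proof.* Work on the maximal interval where $r<2$, $0<s<\pi/2$ and $P>0$. There $\rho^2+\mu^2<4$ and $D\ge0$. So $\ell\ge0$ and $s\le t$. Put $I(\rho)=\int_0^\rho(c-X/r_2^3)\,d\rho$, integrated along the orbit. By (8),
$$P^2\ge2m/\rho+2\mu I\ge\min(2/\rho,\ 1/\rho+I).$$
Initially $I\sim\rho^2$. As long as $I\ge0$,
$$t\le t_K(\rho):=\tfrac13\sqrt{2/m}\,\rho^{3/2}\le\tfrac23\rho^{3/2}.$$

*The range $\rho\le1$.* Here $c\ge1-2\rho^3/9$ and $X\ge1+7\rho/9$. Using $X/r_2^3\le X^{-2}$, we get
$$I\ge\rho-\frac{\rho^4}{18}-\frac{\rho}{1+7\rho/9}\ge\frac{55}{144}\rho^2 .$$
So $I$ stays positive and $P\ge1$. Since $(1+x)^{-1/2}\le1-x/3$ on $[0,3/8]$,
$$t(1)\le\int_0^1(1/\rho+3\rho^2/8)^{-1/2}d\rho\le\tfrac{23}{36}<0.639 .$$

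*The range $1\le\rho<2$.* As long as $P\ge1$, we have $s\le\rho-0.36$. Since $\cos0.64>0.8$, this gives $X\ge1.8$ and $r_2^2\ge1+3.6\rho-\rho^2\ge3.6$. Hence $X/r_2^3\le0.278$, and
$$I\ge\sin(\rho-0.36)+0.062-0.278\rho .$$
The right side is concave. It exceeds $0.38$, $0.55$ and $0.503$ at $\rho=1$, $1.5$ and $2$. Thus $I\ge\rho/3$ and $P^2\ge7/6$ on $[1,1.5]$, while $I>1/2$ and $P>1$ on $[1.5,2)$. So $P\ge1$ persists.

For $\rho\ge1.5$ it follows that $t\le t(1)+\rho-1.037$. If $\mu\le3/8$, then $t(1)\le t_K(1)<0.6$. If $\mu\ge3/8$, then $\rho<1.965$. In both cases $s\le t<1.568<\pi/2$.

By (7), $\ell\le\mu/2$, so $s$ increases. The interval therefore ends with $r=2$. Also $\Pi\ge1/2$, and $Q=\rho\ell+\mu c$ is positive and decreasing. The bounds on $X$ and $s$ give $X^2\ge2Y^2$. We have $r\dot r=(\rho+\mu c)\Pi+\mu YQ>0$, $G\le\mu r<r^2$ and $\tau>0$.

*The values at $t_2$.* Here $1.5\le\rho\le2$, $2\le r_2\le3$ and $I\ge1/2$. So (8) gives $Q\ge\mu/2$. As $X/r_2\ge0.8$, we get $|U_\rho|\ge m/4+0.08\mu\ge0.16$.

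Finally, $Y\le t_K$ and $P^2\ge2m/\rho$ give
$$\frac{dG}{d\rho}=\frac{m\mu Y}{\rho^2P}\Big(1-\frac{\rho^3}{r_2^3}\Big)\le\frac\mu3\Big(1-\frac{\rho^3}{(1+\rho)^3}\Big).$$
For $\rho\ge1.5$ we have $t_K\ge\sqrt3/2$, so even $Y\le0.9t_K$. The last bracket has integral below $1.37$ over $[0,1.5]$ and below $0.372$ over $[1.5,2]$. So $G$ increases by less than $0.57\mu$. ∎

**Proposition 4.** *There is $h_*\in(h_0,1/8)$ such that $\Gamma_{h_*}$ stays and $\Gamma_h$ falls for $h_0\le h<h_*$. At energy $h_*$, every orbit that stays satisfies $|G|\le1.62\mu$ and $G\ge-0.225$ in $\mathcal L$.*

*Proof.* Suppose that $\Gamma_h$ stays for some $h\in[h_0,1/8]$. Let $g$ be the supremum of $|G|$ in $\mathcal L$ over all staying orbits of that energy. Integrate (5) from infinity and use Lemma 2(b). On these orbits,
$$|E|\le E_1:=\min\big(0.1125,\ \tfrac7{12}m\mu+0.02g\big).$$
Since $G(t_2)>0$ on $\Gamma_h$, we have $-h\ge-E_1$. So $-2E_1\le G\le\mu+\mu^2/2+E_1$. This gives $G\ge-0.225$ and $g\le\frac{19}{12}\mu/0.98\le1.62\mu$.

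Lemma 2(c) and (5) then give, along $\Gamma_h$,
$$K\ge-\gamma_1r^{-3},\qquad \gamma_1=\mu(m+1/4).\tag{9}$$

For $h=h_0$, Lemmas 2(d) and 3 give at $t_2$
$$\frac{K+\gamma_1/8}{\mu}\le-0.43+\frac\mu2+\frac{m(1+\mu/3)+m+1/4}{8}\le-0.148+\frac{7\mu}{24}<0 .$$
By (9), $\Gamma_{h_0}$ does not stay.

It does not rise either. On the surface $K=-\gamma_1r^{-3}$ we have $G=-h_0-(V+\gamma_1r^{-3})\in[0,1.25\mu]$. So $K+\gamma_1r^{-3}$ decreases there, by (5) and Lemma 2(c), and the surface cannot be crossed upwards. Hence $\Gamma_{h_0}$ falls.

For $h=1/8$ we have $K(t_2)\ge(1-0.35)/8>0.55/8$, so the orbit rises. Let $h_*$ be the least energy in $[h_0,1/8]$ at which $\Gamma_h$ does not fall. Since rising is an open condition, $\Gamma_{h_*}$ stays. ∎

Write $\Gamma=\Gamma_{h_*}$. For $z\in\Sigma$ near $z_*$ and $h$ near $h_*$, let $(a(z;h),e(z;h))$ be the outgoing point on the orbit of $z$. By Lemma 1(a),
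$$e(z_*;h_*)=0,\qquad e(z_*;h)>0\quad\text{for }h<h_*\text{ close to }h_*.\tag{10}$$

## 4. Non-degeneracy

Throughout this section $h=h_*$. Put
$$\gamma=\mu(m+\tfrac12)\le\tfrac12,\qquad W=V+\gamma r^{-3},\qquad k=-W_r,\qquad B=E+W .$$
By Lemma 2, $W_{rr}\ge6\mu r^{-5}$ and $1.5\mu\le r^4k\le\min(2.75,\,12.5\mu)$. On a staying orbit, $\dot B=-k\dot r+\tau G/r^2<0$ by (5) and Proposition 4.

**Lemma 5.** *Along a staying orbit, every nonzero variation with $\delta e=0$, normalised by $\delta\theta=0$, satisfies $\delta r\,\delta B<0$ throughout $\mathcal L$.*

*Proof.* With $\theta$ as time, $r'=\dot r/\Omega$ and $B'=-kr'+\tau(1/\Omega-1)$. Also $\delta B=\delta G-k\,\delta r$, and the energy equation gives $\Omega\,\delta G=\dot r\,\delta\dot r-\ddot r\,\delta r$. So $(\delta r,\delta B)$ solves a linear system with coefficients
$$r^2\dot r\Omega\,a_{11}=-1+\frac{G^2}r+\frac{3\gamma}{r^2}-Gk+\frac{\dot r^2}\Omega\Big(k-\frac{2G}r\Big),\qquad a_{12}=\frac1{\dot r}+\frac{\dot r}{r^2\Omega^2},$$
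$$a_{21}=\frac{W_{rr}\dot r}\Omega-ka_{11}+\frac{\tau_rG}{r^2\Omega}+\frac{\tau(k-2G/r)}{r^2\Omega^2},\qquad a_{22}=-ka_{12}+\frac{\tau}{r^2\Omega^2}.$$

We have $k\le0.172$. By (4), the right side of the first formula is at most $-1+0.274+0.375+0.241$ if $G\ge0$. It is at most $-1+0.026+0.375+0.039+0.453$ if $-0.225\le G\le0$. Hence $a_{11}<0$. Using $|G|\le1.62\mu$,
$$r^6\Omega\,a_{21}\ge7.2\sqrt2\,\mu-\Big(3.325+\frac{1.55}{0.815}\Big)|G|-\frac{0.775\cdot12.5}{0.815\cdot8}\mu\ge(10.18-8.48-1.49)\mu>0 .$$

Thus $a_{12},a_{21}>0$, and $a_{22}=O(r^{-7/2})$ is integrable in $\theta$. If a nonzero variation has $\delta r,\delta B\ge0$ at some time, both are positive afterwards, and $\liminf\delta G\ge\liminf\delta B>0$. By Lemma 1(b), $\delta e\ne0$. The case $\delta r,\delta B\le0$ follows by changing sign. ∎

**Lemma 6.** *Normalise a variation along $\Gamma$ by $\delta s=0$. Suppose that at some time in $(0,t_2]$,*
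$$\delta\rho>0\quad\text{and}\quad\max(\delta Q,\delta T)\ge0 .\tag{11}$$
*Then $\delta e\ne0$. Moreover, a nonzero variation with $\delta e=0$ has $\delta\rho\neq0$ on $(0,t_2]$.*

*Proof.* Primes now denote $d/ds$. The energy equation and (6) give
$$P\,\delta\Pi=\rho\omega\,\delta Q+(Q+U_\rho)\delta\rho,\qquad \delta\omega=(\ell\,\delta\rho-\delta Q)/\rho,\tag{12}$$
$$\delta Q'=\frac{\Pi+\mu Yr_2^{-3}}{\omega^2}\,\delta\omega-\frac\ell\omega\,\delta\Pi+\frac{3\mu XY}{\omega r_2^5}\,\delta\rho .\tag{13}$$
Also $\delta T=\Pi\,\delta\Pi+Q\,\delta Q$. We check on each part of the boundary that (11) persists until $t_2$.

*Case $\delta\rho=0$.* By (12), the quantities $\delta\Pi$, $\delta Q$, $\delta T$ and $\delta\rho'=\delta(P/\omega)$ are nonzero and have the same sign. So $\delta\rho$ cannot decrease to zero within (11).

*Case $\delta\rho=1$, $\delta Q=0$, $\delta T\le0$.* Then $\delta\Pi\le0$, and (13) gives $\delta Q'>0$.

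*Case $\delta\rho=1$, $\delta T=0$, $\delta Q\le0$.* We have $T'=-Z/\omega$, where
$$Z=m\Pi/\rho^2+\mu(\Pi X+QY)/r_2^3>0 .$$
Here $\delta\omega\ge0$ and $\delta\Pi\ge0$. By (12), $(P+\rho\omega\Pi/Q)\,\delta\Pi<Q$. Since $P\ge1$ and $Q\le\mu\le\Pi$,
$$\frac{\delta\Pi}{\Pi}<\frac1{1+\rho\omega}\le\frac1X .$$
On the other hand, $X^2\ge2Y^2$ gives
$$-\frac{Z_\rho}Z\ge\min\Big(\frac2\rho,\ \frac{3X}{r_2^2}-\frac1X\Big)\ge\frac1X .$$
As $Z_\Pi\le Z/\Pi$ and $Z_Q\ge0$, we get $\delta Z<0$. Hence $\delta T'>0$.

So (11) holds at $t_2$, where we scale to $\delta\rho=1$. If $\delta T\ge0$, then $\delta G=\delta E\ge|U_\rho|\ge0.16$. Otherwise $\delta Q\ge0>\delta\Pi$, and (7) gives $\delta G\ge Q\ge\mu/2$. By Lemma 2(d),
$$|\nabla W|\le\frac{m\mu(6+1.5\mu)+1.5\mu}{16}<\min(0.16,\ \mu/2).$$
Thus $\delta B>0$ in both cases.

This variation has $\delta\theta=\mu Y/r^2>0$. To make $\delta\theta=0$ we subtract a positive multiple of the vector field. This increases $\delta B$, because $\dot B<0$. The oriented area spanned by $\delta q$ and $\dot q$ is unchanged, so the new $\delta r$ satisfies $r\Omega\,\delta r=\rho\omega>0$. Lemma 5 now gives $\delta e\ne0$.

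For the last assertion, a zero of $\delta\rho$ before $t_2$ would put the variation or its negative into (11) just afterwards, by the first case. A zero at $t_2$ contradicts Lemma 5. ∎

**Proposition 7.** $\partial_\varphi e(z_*;h_*)\ne0$.

*Proof.* Along ejection orbits, $s$ and $\rho^2\ell$ are analytic in $(\sqrt\rho,\varphi)$. Since $D=O(\rho)$, equations (6)–(8) give
$$s=-\varphi+O(\rho^{3/2}),\qquad \rho^2\ell=O(\rho^{7/2}),\qquad \lambda=h-h_0+O(\rho).$$
These estimates can be differentiated in $\varphi$.

To normalise $\partial_\varphi$, taken at fixed $\rho$, by $\delta s=0$, we add $1+o(1)$ times the vector field. As $t\downarrow0$, this gives $\delta\rho\sim P>0$, $\delta\Pi\sim\dot P<0$ and $\delta Q=\delta(\rho\ell)\to0$. For small $t$, (13) shows that $\delta Q'>0$ whenever $\delta Q\le0$. So $\delta Q\ge0$ for small $t$, and Lemma 6 applies. ∎

We do not show that $\partial_ve(z_*;h_*)\ne0$. The following weaker statement is enough.

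**Proposition 8.** *The function $v\mapsto e(v,0;h_*)$ does not vanish identically near $0$.*

*Proof.* Suppose that it does. For $0<v\le1/\sqrt2$, let $q_v$ be the orbit starting vertically upwards from $\mu-v^2$, with initial angle $s=-\pi$. Call $v$ *good* if there is a time $t_2(v)$ such that:

- on $[0,t_2(v)]$ the orbit is collision-free, $\omega>0$, and $\partial_v\rho>0$ at fixed $s$;
- $r=2$ at $t_2(v)$, and the orbit stays in $\mathcal L$ from then on.

We show by continuation, with $t_2(v)$ continuous, that $v=1/\sqrt2$ is good. We then derive a contradiction. Let $s_2,\theta_2,G_2$ be the values of $s,\theta,G$ on $\Gamma$ at $r=2$.

We use two general bounds. First, $|\dot q|^2=\sum m_i(r_i^2+2/r_i)-m\mu+2h$ is at least $\max(3/2,\ \rho^2/2-3/2)$. Second, $|Y|\le\min(1,r_2)$. Hence
$$|\dot q|^2\ge3/2,\qquad \rho\le2|\dot q|,\qquad \mu|DY|\le2\ \text{ when }r_2\ge1/2 .\tag{14}$$

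*Step 1: small $v$ are good.* These orbits stay, by assumption. They have $P>0$ on $(0,t_2(v)]$: near $\Sigma$ because $|\zeta|^2$ is convex in regularised time, and elsewhere by closeness to $\Gamma$. At a first zero of $\omega$, (7) and (14) would give $\rho\dot\omega=2|\dot q|-\mu DY>0$, which is impossible. So $\omega>0$.

The Jacobian of $(v,t')\mapsto\zeta$ is nonzero at the collision point of $\Gamma$. By Lemma 6 it is nonzero along $\Gamma$ up to $r=2$. By compactness the same holds for small $v$. Thus $\partial_v\rho$ keeps its initial positive sign.

*Step 2: bounds on a good interval $(0,v_1)$.* Since $\partial_v\rho>0$ and the circle $r=2$ is crossed outwards, the angle $s(t_2(v))$ decreases with $v$. Hence $s\le s_2<\pi/2$ on $[0,t_2(v)]$. At each such angle, $\rho$ increases with $v$. In particular
$$\rho>\rho_\Gamma(s)\quad\text{for }s>0,\tag{15}$$
and $\rho$ is bounded away from $0$ as $v\uparrow v_1$.

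Write $q=x+iy$. While $s<-\pi/2$ and $x\ge\mu-1/2$, a zero of $\dot x$ has $\dot y=|\dot q|$, because $\omega>0$. At such a point
$$\ddot x=2\dot y+x+U_x\ge2.4+(\mu-\tfrac12)-4\mu>0 .$$
So $x$ increases while $s<-\pi/2$. Therefore $x\ge\mu-1/2$ on all of $[0,t_2(v)]$, which gives $r_2\ge\max(r_1,1/2)$.

Next, $\omega\ge1/10$ on this interval. At the start, $\omega=|\dot q|/\rho>1$. At the end, $\rho\le2.5$ and $\rho\omega=\rho+\mu c-Q\ge\sqrt{3.75}-\sqrt{1.14}$. At an interior minimum with $\omega\le1/10$, (14) gives $P^2=|\dot q|^2-\rho^2\omega^2\ge1.44$. Then $2\ell|P|>2$, contradicting $\dot\ell=0$ in (7).

*Step 3: continuation.* By Step 2, $t_2(v)$ is bounded and the orbits keep away from both primaries as $v\uparrow v_1$. So $q_{v_1}$ reaches $r=2$ with $\omega\ge1/10$ and then stays in the closed set $\mathcal L$.

On this orbit $\partial_v\rho\ge0$. An interior zero would be a double zero, which forces the variation to vanish. A zero at the endpoint contradicts Lemma 5. So $v_1$ is good.

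The outgoing coordinate $e$ is analytic in $v$ near $v_1$ and vanishes for $v\le v_1$. It therefore vanishes near $v_1$, and nearby values are good too. Hence $v=1/\sqrt2$ is good.

*Step 4: contradiction.* This orbit starts at $x=\mu-1/2$, where $U=2$ and $|\dot q|^2\ge2.75$. So initially $G=x(x+|\dot q|)\le\mu-1/2$. While $s\le0$ we have $\tau\le0$, and therefore
$$\mu^2-G\ge\mu^2-\mu+\tfrac12\ge\tfrac14 .$$
We claim that $G_2-G\ge1/4$ at time $t_2(v)$. This is clear if $s\le0$ at that time.

Otherwise, define $\hat G(\theta)=G_\Gamma(\theta)$ on $[0,\theta_2]$ and $\hat G(\theta)=G_2+(\theta-\theta_2)/5$ on $[\theta_2,\pi/2]$. The difference $\Delta=\hat G(\theta)-G$ is at least $1/4$ at $s=0$. We show that it is nondecreasing while positive.

If $\theta\ge\theta_2$, then $r\ge2$, because $s\le s_2$. Also $G<1$. So $\dot\Delta\ge\frac15\cdot\frac34-0.1>0$.

If $0<\theta<\theta_2$, then $r>r_\Gamma(\theta)$. Indeed, moving outwards along the ray of angle $\theta$ increases $\rho$ and decreases $s$, so it preserves (15) and never meets $\Gamma$. Since $G<G_\Gamma$ and $G_\Gamma>0$, we get $\Omega>\Omega_\Gamma>0$. Moreover
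$$\partial_r\log r_i=\frac1{2r}\Big(1+\frac{r^2-a_i^2}{r_i^2}\Big).$$
In the half-plane $x\ge\mu$, this shows that $r/r_1^3$ and $1-(r_1/r_2)^3$ are nonincreasing in $r$. Both are positive, so $\tau\le\tau_\Gamma$. Hence $\dot\Delta=\tau_\Gamma\Omega/\Omega_\Gamma-\tau\ge0$.

At time $t_2(v)$ we have $\theta\le\theta_2$, so the claim follows. But by (4), the values of $G$ at two points of $\mathcal L$ with the same $h$ differ by at most $0.225$. ∎

## 5. A transverse homoclinic orbit

A *passage* is a segment of a regularised orbit from an incoming point $(\beta,e^-)$ to an outgoing point $(\alpha,e^+)$.

By Proposition 7, we can use $(v,e)$ as coordinates on $\Sigma$. Write $\varphi=f(v,e)$ and $a=A(v,e)$, suppressing the parameters. By mirror symmetry, the passages through $\Sigma$ are described by
$$f(v,e^+)+f(v,e^-)=0,\qquad \alpha=A(v,e^+),\qquad \beta=A(v,e^-).\tag{16}$$
Solve the first equation as $e^-=\iota(v,e^+)$. Then $\iota(v,\cdot)$ is an involution with derivative close to $-1$. Also $\iota(0,0)=(2+o(1))\,e(z_*)$ as the parameters approach the value where $e(z_*)=0$.

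**Proposition 9.** *There are energies $h_1$ arbitrarily close to $h_*$ with the following properties.*

*(a) There is a collision-free passage with $e^+=e^-=0$, near which $(e^+,e^-)$ are coordinates on passages.*

*(b) The orbit of $z_*$ reaches, without further collision, an outgoing point with $e=0$. Redefine $(a,e)(z;h)$ by continuing this crossing. Then $\partial_\varphi e(z_*;h_1)\ne0$, $e(v,0;h_1)\not\equiv0$, and $e(z_*;h)$ changes sign at $h_1$.*

*Proof. Step 1: an interval of energies.* Put $a_*=a(z_*;h_*)$, $d(h)=e(z_*;h)$ and
$$Z_n(h)=F_n(a(z_*;h),a_*)-d(h).$$
By (10), $Z_n$ has zeros $h_n<h_*$ with $h_n\to h_*$. Write $d=d(h_n)\asymp n^{-2/3}$. All asymptotics below are for $n\to\infty$ and $|h-h_n|\le1/n$.

Since $1/n=o(d)$, we have $d(h)\sim d$ on this interval. By analyticity and (10), $-d'(h)/d\to\infty$. Hence $Z_n'/d\to\infty$. At the two ends of the interval, $Z_n$ has opposite signs and $n^{5/3}|Z_n|\to\infty$.

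*Step 2: two families of collision-free passages.* Let $g(v)=\iota(v,0;h_n)$, so that $g(0)\sim2d$. By Proposition 8 there are $v_n\to0$ with $|g(v_n)|\ge4d$. Between $0$ and $v_n$, the function $g$ takes all values in $[0,1.9d]$ or all values in $[2.1d,4d]$.

Put $M=d|v_n|^{-1/2}$. Then $M/d\to\infty$, and $M\to0$ because $d=O(|v_n|)$. The points between $0$ and $v_n$ where $|g'|\le M$ have an image of measure $o(d)$. The remaining points form a bounded number of intervals. This follows from Rolle's theorem, since a derivative of $g$ of some fixed positive order is bounded away from zero near $0$.

Discard the values within $c_0d$ of the images of the endpoints of these intervals, where $c_0>0$ is a small constant. By comparing measures, we find $b\in[0.1d,2.9d]$ and intervals $J_1,J_2$ strictly between $0$ and $v_n$, on which $|g'|>M$, such that
$$g(J_1)=b+d+[-c_0d,c_0d],\qquad g(J_2)=b+[-c_0d,c_0d].$$

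For $v\in J_i$ and $e^+=O(d)$, we have $\iota=g(v)-e^++o(d)$ and $\partial_v\iota=g'+O(d)$. So (16) determines $v\in J_i$ as an analytic function of $(e^+,e^-)$ on a square of half-side $c_0d/4$. The square is centred at $(b,d)$ for $i=1$ and at $(0,b)$ for $i=2$.

These passages, of *kind $i$*, are collision-free because $v\ne0$. Their angles $\alpha_i,\beta_i$ equal $a_*+o(1)$ and have derivatives $o(1/d)$ in $e^\pm$. By (1), we can choose $n'\asymp n$ with $F_{n'}(a_*,a_*)=b+o(d)$.

*Step 3: proof of (a).* Join the mirror image of a passage of kind 2 to a passage of kind 2 by an excursion with letter $n'$. With outer values $e^\pm$ near $0$ prescribed, the inner values $y,y'$ must satisfy
$$y=F_{n'}\big(\beta_2(e^-,y),\beta_2(e^+,y')\big),\qquad y'=F_{n'}\big(\beta_2(e^+,y'),\beta_2(e^-,y)\big).$$
The right sides equal $b+o(d)$ and have Lipschitz constant $o(1)$. So there is a unique solution, analytic in $e^\pm$. This proves (a) for every $h$ in our interval.

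*Step 4: proof of (b).* Fix a small $v_0>0$, independent of $n$, with $f(v_0,0;h_*)\ne0$. Start from $\Sigma$ with $|v|\le v_0$ and outgoing value $x_0$. Follow an excursion with letter $n$, a passage of kind 1, an excursion with letter $n'$, and a passage of kind 2 with $e^+=0$. The equations are
$$x_0=F_n(A(v,x_0),\beta_1),\qquad y_1=F_n(\beta_1,A(v,x_0)),$$
$$x_1=F_{n'}(\alpha_1,\beta_2),\qquad y_2=F_{n'}(\beta_2,\alpha_1).$$
Here $\alpha_1,\beta_1$ are evaluated at $(x_1,y_1)$, and $\beta_2$ at $(0,y_2)$.

By (1), the first right side lies in $[0,2d]$. The others equal $d+o(d)$, $b+o(d)$ and $b+o(d)$. The Lipschitz constant is again $o(1)$. So there is an analytic solution, with $x_0(v,h)=O(d)$.

The graph $\varphi=f(v,x_0(v,h))$ consists of points whose third outgoing crossing has $e=0$. For large $n$ this function is nonzero at $v_0$. By analyticity, it does not vanish identically near $0$.

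Since $A(0,d(h))=a(z_*;h)$, (1) gives
$$(1+O(d))\,\big(x_0(0,h)-d(h)\big)=Z_n(h)+O(n^{-5/3}).$$
By Step 1, $x_0(0,h)-d(h)$ changes sign at some $h_1$ in the interval. At that energy the graph passes through $z_*$, and it moves across $z_*$ as $h$ varies.

The new pair $(a,e)$ is a local coordinate system on $\Sigma$. So $\{e=0\}$ is a regular curve, locally equal to this graph. All assertions in (b) follow. ∎

From now on $f,A,\iota$ are built from the new $(a,e)$. Formula (16) still holds, and we call these passages *close*. A close passage has a collision exactly when $v=0$, and it contains a point with $r_1=v^2$.

The passages in (a) are called *regular*. Their angles $\alpha,\beta$ are analytic functions of $(e^+,e^-)$. Since $(\beta,e^-)$ and $(\alpha,e^+)$ are also coordinates on passages,
$$\partial\beta/\partial e^+\ne0,\qquad \partial\alpha/\partial e^-\ne0 .\tag{17}$$

Fix a small $\varepsilon>0$ such that all these functions are holomorphic for $|v|,|e^\pm|\le2\varepsilon$. We require the stated properties to hold uniformly for all parameters in a neighbourhood of $(\mu,h_1)$. In a sufficiently small such neighbourhood, consider the open set
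$$\mathcal O_\mu=\{\text{parameters for which }\delta:=\iota(0,0)>0\}.$$
By Proposition 9(b), it contains $\{\mu\}\times I_\mu$ for a nonempty open interval $I_\mu\subset(h_0,1/8)$. Shrinking the neighbourhood makes $\delta$ as small as we wish. We prove the Theorem with $\mathcal O=\bigcup_\mu\mathcal O_\mu$.

## 6. A persistent bounded orbit through collision

Fix parameters in $\mathcal O_\mu$. The constants below do not depend on them or on the words involved.

Let $N$ be large, and let $w=(n_0,\dots,n_{L-1})$ be a word with letters at least $N$. Consider an orbit that starts on $\Sigma$ and makes excursions with these letters, each followed by a regular passage. Its equations are
$$e_j^+=F_{n_j}(\alpha_j,\beta_{j+1}),\qquad e_{j+1}^-=F_{n_j}(\beta_{j+1},\alpha_j),\tag{18}$$
with $\alpha_0=A(v,e_0^+)$.

Prescribe complex $v$ and $e_L^+=x$, both of modulus at most $\varepsilon$. For $N$ large, the right sides of (18) have modulus at most $\varepsilon/2$ and Lipschitz constant at most $1/2$ in the supremum norm. So there is a unique solution, and it is holomorphic. Write $e_0^+=\psi_w(v,x)$. For the empty word, $\psi_w(v,x)=x$.

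Each pair of equations in (18) involves only the neighbouring pairs. Hence the effect of a change in $x$ is at least halved from one pair to the preceding one, and
$$|\psi_w(v,x)-\psi_w(v,x')|\le2^{-L}|x-x'| .$$
By uniqueness, $\psi_{wn}(v,x)=\psi_w(v,e_L^+)$, where $e_L^+$ is taken from the solution for $wn$. So an infinite word $\mathbf n$ defines a holomorphic limit $\psi_{\mathbf n}(v)$.

Exchanging past and future gives functions $\psi^*_w$ and $\psi^*_{\mathbf n}$ for the incoming value $e_0^-$. They have the same properties.

**Lemma 10.** *At $v=0$, write $\psi_{wn}=\psi_w\circ\chi_{w,n}$, where $\chi_{w,n}(x)=e_L^+$. Then*
$$|n^{2/3}\chi_{w,n}-\tfrac12|<\tfrac1{10},\qquad |\chi_{w,n}'|\asymp n^{-5/3},\qquad \chi_{w,n+1}(0)-\chi_{w,n}(0)=O(n^{-5/3}).$$
*Moreover $\psi_w''/\psi_w'$ is bounded on $|x|\le\varepsilon/2$, uniformly in $w$.*

*Proof.* In the solution for $w$, the last angle $\alpha_L$ is a function $\alpha(y)$ of $y=e_L^+$ with bounded derivative. The additional equations are
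$$y=F_n(\alpha(y),\beta),\qquad y'=F_n(\beta,\alpha(y)),\qquad \beta=\beta(x,y').$$
Differentiating gives
$$(1+O(n^{-2/3}))\,dy=\partial_\beta F_n\,d\beta,\qquad (1+O(n^{-2/3}))\,d\beta=\partial_x\beta\,dx .$$
So (1) and (17) give the first two claims. The third holds because $F_{n+1}-F_n=O(n^{-5/3})$ and the system is a contraction.

By Cauchy's estimate, $\chi''/\chi'$ is uniformly bounded on $|x|\le\varepsilon/2$. The map $\psi_w$ is a composition of such maps, each contracting by at least a factor 2. The chain rule bounds $\psi_w''/\psi_w'$ by a geometric series. ∎

**Proposition 11.** *If $\delta>0$ is small, there are infinite words $\mathbf n,\mathbf n^*$, with all letters between $c\delta^{-3/2}$ and $C\delta^{-3}$, such that*
$$\psi_{\mathbf n}(0)=\iota\big(0,\psi^*_{\mathbf n^*}(0)\big).$$

*Proof.* We lengthen the two words alternately. A *state* is a triple $(\psi,\tilde\psi,x)$ with $x>0$ and $\psi(x)=\tilde\psi(0)$. One of the two maps is $\psi_w(0,\cdot)$ and the other is $\iota(0,\psi^*_{w^*}(0,\cdot))$, in either order. By Lemma 10, both have uniformly bounded distortion near $0$.

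Put $\eta=\delta^{5/2}$ and $\nu=|\tilde\psi'(0)/\psi'(0)|$. We maintain the inequalities
$$C_1^{-1}\le\frac{x^{5/2}}{\eta\nu}\le C_1,\qquad \frac\eta{C_2}\le\nu\le2 .\tag{19}$$
The constants are chosen in the order $C_1$, $C_2$, and then $\eta$ is taken small. The initial state $(\mathrm{id},\iota(0,\cdot),\delta)$ satisfies (19).

Given a state, let $y=x(\eta/\nu)^{2/5}$. Then $y\asymp\eta^{4/5}$, and $\nu y/x=\eta^{2/5}\nu^{3/5}$ is small. So $\tilde\psi(y)=\psi(\hat x)$ for some $\hat x\in[x/2,2x]$.

Let $\chi_n$ be the maps that lengthen the word of $\psi$ by one letter. Take the first $n\ge N$ with $\chi_n(0)\le\hat x$. By Lemma 10,
$$n\asymp x^{-3/2},\qquad |\chi_n(0)-\hat x|=O(x^{5/2}).$$
Hence $\psi(\chi_n(0))=\tilde\psi(x')$, where $|x'-y|=O(x^{5/2}/\nu)=O(\eta)$. This error is much smaller than $y$, so $x'\in[y/2,2y]$.

The next state is $(\tilde\psi,\ \psi\circ\chi_n,\ x')$. It satisfies
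$$\nu'\asymp x^{5/2}/\nu,\qquad (x')^{5/2}\asymp\eta x^{5/2}/\nu,$$
with constants independent of $C_1$ and $C_2$. This gives the first part of (19) for a suitable $C_1$. It also gives $\eta/(CC_1)\le\nu'\le CC_1\eta$. That is the second part, for a suitable $C_2$ and small $\eta$.

By (19), $x$ always lies between constant multiples of $\delta^2$ and $\delta$. This bounds the letters. Both words become infinite, and the identities $\psi(x)=\tilde\psi(0)$ pass to the limit. ∎

The next lemma converts this collision orbit into collision-free close passages.

**Lemma 12.** *For every $k\ge1$ there are $0<u_k<v_k<\min(\varepsilon,1/k)$ and finite words $w_k,w_k^*$, with letters bounded independently of $k$, such that*
$$f\big(v,\psi_{w_k}(v,x)\big)+f\big(v,\psi^*_{w_k^*}(v,x^*)\big)$$
*has one strict sign at $v=u_k$ and the opposite sign at $v=v_k$, for all $x,x^*\in[-\varepsilon,\varepsilon]$.*

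*Proof.* The function $\Phi(v)=f(v,\psi_{\mathbf n}(v))+f(v,\psi^*_{\mathbf n^*}(v))$ is analytic. It vanishes at $0$ by Proposition 11. The lower bound on the letters gives $\Phi=2f(\cdot,0)+O(\delta)$. So $\Phi\not\equiv0$, by Proposition 9(b) and the smallness of the parameter neighbourhood. Choose $v_k$ in the required range with $\Phi(v_k)\ne0$.

Replace a very late letter $n$ of $\mathbf n$ by $2n$ or by $\lfloor n/2\rfloor$. Each $\psi_w(0,\cdot)$ is strictly monotone. By the first estimate of Lemma 10, the two choices therefore move $\psi_{\mathbf n}(0)$ strictly, in opposite directions. Neither changes the sign of $\Phi(v_k)$ if the letter is late enough.

Since $\partial_ef\ne0$, one choice makes $\Phi(0)\Phi(v_k)<0$. Choose $u_k>0$ so small that $\Phi(u_k)\Phi(v_k)<0$. Finally, truncate both words at a sufficiently large length. ∎

Let the *block* $\mathcal B_k$ be the following finite itinerary: a close passage with $v\in[u_k,v_k]$, followed by the excursions and regular passages of $w_k$, and preceded by those of $w_k^*$. It begins and ends with a regular passage.

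## 7. Proof of the Theorem

Consider any sequence of regular passages and blocks, joined by excursions with prescribed letters at least $N$. It may be finite, one-sided infinite, two-sided infinite, or cyclic. At a finite end we prescribe one of the following:

- a regular passage whose free value $e^\pm$ is $0$;
- a regular passage whose free value $e^\pm$ is $-\varepsilon$;
- half of a close passage with $v=0$, ending or beginning at collision, whose angle is $A(0,e^\pm)$.

**Every such itinerary is realised by an orbit.** The unknowns are the values $e_j^\pm\in[-\varepsilon,\varepsilon]$ at the ends of the excursions, and one $v\in[u_k,v_k]$ for each occurrence of a block $\mathcal B_k$.

Define a continuous self-map of this product of intervals. Replace the $e_j^\pm$ by the right sides of (18). Replace each $v$ by the point of $[u_k,v_k]$ nearest to
$$v\pm\big(f(v,e^+)+f(v,e^-)\big),$$
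where the sign is that of the expression in Lemma 12 at $u_k$.

By the Schauder–Tychonoff theorem there is a fixed point. It satisfies all the equations (18). So in each block $e^+=\psi_{w_k}(v,x)$ and $e^-=\psi^*_{w_k^*}(v,x^*)$ for some $x,x^*$. By Lemma 12, the map would push $v$ strictly inwards at either endpoint. Hence $v$ is interior and (16) holds.

The pieces therefore form a true orbit. Since $v>0$ in every block, it has no collisions except the prescribed terminal ones. Each excursion takes a time bounded below, so infinite itineraries take infinite time.

Regular passages stay in a compact collision-free set. The block $\mathcal B_k$ comes within $k^{-2}$ of the heavy primary, and all blocks stay in one bounded region. An excursion with letter $n$ has size $\asymp n^{2/3}$. Hence the following futures give the stated types.

| Type | Future itinerary |
|---|---|
| H | end with $e^+=-\varepsilon$ |
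| P | end with $e^+=0$ |
| C | end at collision |
| A | regular passages joined by the letter $N$ |
| OI | regular passages joined by letters tending to infinity |
| OC | $\mathcal B_1,\mathcal B_2,\dots$ joined by the letter $N$ |
| OB | $\mathcal B_1,\mathcal B_2,\dots$ joined by letters tending to infinity |

The past itinerary is chosen independently in the same way. This proves (i).

For (ii), take the cyclic itinerary formed by $\mathcal B_k$ and one excursion with letter $n$, with $k$ and $n$ large. For (iii), join two collision ends by one excursion with a large letter. ∎
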